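\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
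\newcommand{\cT}{\mathcal T}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:\nolinkurl{#1}}}

\title{Prescribed Subgraph Counts in Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite family of connected $r$-uniform hypergraphs on at most $k$ vertices. Let $x$ be an integer vector indexed by this family, with entries at least a large multiple of $\log n$. We prove that $x$ is exactly the vector of subgraph counts of an $n$-vertex hypergraph whenever all vectors near $x$ are attained approximately on slightly fewer vertices. This holds at every density and inside every class closed under subgraphs and disjoint unions. For dense hypergraphs, every lattice point of the Erd\H{o}s--Lov\'asz--Spencer region is therefore attained, outside a boundary layer of width $O(n^{-1/k})$. We deduce the order of the induced-count discrepancy of every random model whose mean lies that deep inside the region, an asymptotic formula for the number of $k$-decks, and the exponential growth rate of the number of graphs with a prescribed deck at almost every point of the region. The proof turns an arbitrary approximate solution into an absorber.
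\end{abstract}

\section{Introduction}

Which lists of integers give the numbers of small subgraphs of an $n$-vertex hypergraph? Any such list obeys the inequalities of extremal combinatorics, and it may also be subject to arithmetic restrictions. The question underlies the problem of matching the induced counts of a random hypergraph by a single deterministic one. We prove that, away from the extremal boundary, connected subgraph counts have no arithmetic restriction beyond being integers.

Fix $r\ge2$, and call a simple $r$-uniform hypergraph an $r$-graph. We denote the numbers of vertices and edges of $H$ by $v(H)$ and $e(H)$. Let $c_F(H)$ be the number of subgraphs of $H$ isomorphic to $F$, and let $N(F,H)$ be the number of induced ones. The \emph{$k$-deck} of $H$ is the list $(N(F,H))_{v(F)=k}$. Throughout, $\cF$ is a family of $d\ge1$ pairwise nonisomorphic connected $r$-graphs, each with at least one edge and at most $k$ vertices. The \emph{count vector} and the \emph{density vector} of $H$ are
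\[
c(H)=\bigl(c_F(H)\bigr)_{F\in\cF},\qquad
t(H)=\bigl(t_F(H)\bigr)_{F\in\cF},\quad\text{where }t_F(H)=\frac{c_F(H)}{v(H)^{v(F)}}.
\]
We write $\cC_k$ for the largest such family. When $\cF=\cC_k$ and $v(H)\ge k$ is given, the count vector and the $k$-deck determine each other (see Lemma~\ref{lem:comparison}).

A class $\cG\supseteq\cF$ of $r$-graphs is \emph{closed} if it is closed under isomorphism, subgraphs and disjoint unions. Examples are all $r$-graphs, planar graphs, and the $r$-graphs with no copy of a given connected $r$-graph. For a closed class $\cG$, put
\[
\cP_n=\{c(H):H\in\cG,\ v(H)=n\},
\]
and let $\cT\subseteq[0,1]^{\cF}$ be the compact set of limits of $t(H)$ along sequences in $\cG$ with $v(H)\to\infty$. Distances are taken in the maximum norm, and the \emph{depth} of a point is its distance from the complement of $\cT$. Logarithms are to base $2$.

Whitney~\cite{Whitney} showed that the counts of connected graphs satisfy no algebraic relation. The classical quantitative form of this independence is the following.

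\begin{theorem}[Erd\H{o}s, Lov\'asz and Spencer~\cite{ELS}]\label{thm:els}
If $r=2$ and $\cG$ is the class of all graphs, then $\cT$ has nonempty interior.
\end{theorem}

This theorem concerns approximate counts in dense graphs. Exact counts have mainly been studied near the mean of the binomial random graph, beginning with the proportional graphs of Janson and Kratochv\'il~\cite{JK} and Janson and Spencer~\cite{JS}. For constant edge probability, the joint local limit theorem of Sah, Sawhney and Zhu~\cite{SSZ} shows that all integer vectors in the central limit window are attained. Naves, Pikhurko and Scott~\cite{NPS} determined how closely the $k$-deck of one graph can follow the binomial expectation, and Yu~\cite{Yu} extended their result to $r$-graphs, both over a polynomial range of densities.

In other directions, Kittipassorn and Popielarz studied the possible numbers of copies of a single graph (see~\cite{Popielarz}), and B\"oker, H\"artel, Runde, Seppelt and Standke~\cite{BHRSS} studied the complexity of realizing given counts. The boundary of $\cT$ is known to be intractable in general: Hatami and Norine~\cite{HN} proved that linear inequalities between densities are undecidable.

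Our main theorem says that approximate attainability on a neighborhood implies exact attainability. It makes no assumption on density or pseudorandomness, and the entries of the target may have very different orders of magnitude.

\begin{theorem}\label{thm:main}
There is $C=C(\cF)$ with the following property. Let $\cG$ be a closed class, $n\ge2$ and $0<\delta\le1/2$. Let $x\in\Z^{\cF}$ satisfy $x_F\ge\delta^{-C}\log n$ for all $F\in\cF$. Suppose that, for every $y\in\R^{\cF}$ with $|y_F-x_F|\le\delta x_F$ for all $F$, some $G\in\cG$ satisfies
\[
v(G)\le(1-\delta)n,\qquad |c_F(G)-y_F|\le\delta^Cx_F\quad(F\in\cF).
\]
Then $x\in\cP_n$.
\end{theorem}

For dense hypergraphs the method locates $\cP_n$ up to a thin layer, and gives an exact form of Theorem~\ref{thm:els}. A \emph{blow-up} replaces each vertex by a set of vertices and each edge by the corresponding complete $r$-partite $r$-graph.

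\begin{theorem}\label{thm:dense}
Let $\cG$ be a closed class that is also closed under blow-ups. There is $C=C(\cF)$ such that the following hold for $x\in\Z^{\cF}$ and $y=(x_F/n^{v(F)})_{F\in\cF}$.
\begin{enumerate}
\item[(i)] If $y$ has depth at least $Cn^{-1/k}$, then $x\in\cP_n$.
\item[(ii)] If $x\in\cP_n$, then $y$ is within $C/n$ of $\cT$.
\end{enumerate}
Moreover, $\cT$ is the closure of its interior, and its boundary has measure zero.
\end{theorem}

For sparse hypergraphs it suffices to know the attainable orders of magnitude, in the spirit of the tropical profiles of~\cite{BRST}. Let $\cE$ be the set of $\alpha\in\R^{\cF}$ for which there are $G_n\in\cG$ with $v(G_n)\le n$ and $c_F(G_n)=n^{\alpha_F+o(1)}$ for all $F\in\cF$.

\begin{corollary}\label{cor:sparse}
Let $\cG$ be a closed class and let $\alpha$ be an interior point of $\cE$. If $x=x(n)\in\Z^{\cF}$ satisfies $x_F=n^{\alpha_F+o(1)}$ for all $F\in\cF$, then $x\in\cP_n$ for all large $n$.
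\end{corollary}

We next pose the discrepancy problem of~\cite{NPS,Yu} for a random $r$-graph $\HH$ on $n$ vertices with an arbitrary distribution. Put
\[
u_k(H,\HH)=\max_{v(F)=k}\bigl|N(F,H)-\E N(F,\HH)\bigr|,\qquad
u_k(\HH)=\min_{v(H)=n}u_k(H,\HH).
\]
The integrality and variance obstructions of those papers take the general forms
\[
I_k(\HH)=\max_{F\in\cC_k}\frac{\dist(\E c_F(\HH),\Z)}{n^{v(F)}},\qquad
V_k(\HH)=\max\Bigl|\E\prod_{i=1}^j\bigl(t_{F_i}(\HH)-\E t_{F_i}(\HH)\bigr)\Bigr|.
\]
The second maximum is over $j\ge2$ and $F_1,\ldots,F_j\in\cC_k$ with $\sum_iv(F_i)\le k$, repetitions being allowed. We set $V_k(\HH)=0$ when $k<2r$.

\begin{theorem}\label{thm:discrepancy}
Fix $k\ge r\ge2$, let $\cF=\cC_k$, and let $\cG$ consist of all $r$-graphs. There are $c,C>0$, depending only on $r$ and $k$, such that every random $r$-graph $\HH$ on $n\ge k$ vertices satisfies
\[
u_k(\HH)\ge c\bigl(I_k(\HH)+V_k(\HH)\bigr)n^k.
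\]
If $\E t(\HH)$ has depth at least $Cn^{-1/k}$, then also $u_k(\HH)\le C\bigl(I_k(\HH)+V_k(\HH)\bigr)n^k$.
\end{theorem}

In particular, if $k<2r$ and the depth condition holds, then some $r$-graph has exactly the expected $k$-deck if and only if all the expected connected counts are integers.

Exact realization also answers two enumeration questions. The first asks how many count vectors there are. Let $\ex(n,F)$ be the maximum of $c_F(H)$ over $n$-vertex members of $\cG$, the generalized Tur\'an number of~\cite{AS}, and put $D=\sum_{F\in\cF}v(F)$.

\begin{theorem}\label{thm:decks}
For every closed class $\cG$ and all large $n$,
\[
|\cP_n|=\Theta_{\cF}\Bigl(\prod_{F\in\cF}\ex(n,F)\Bigr).
\]
If $\cG$ is also closed under blow-ups, then $|\cP_n|=\bigl(\vol(\cT)+O_{\cF}(n^{-1/k})\bigr)n^D$.
\end{theorem}

With $\cF=\cC_k\cap\cG$, this counts the $k$-decks in $\cG$. For example, the number of $4$-decks of $n$-vertex graphs is asymptotic to a positive constant times $n^{32}$. For planar graphs, the exponents of all the factors $\ex(n,F)$ are known from~\cite{HJW}.

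The second question asks how many graphs have a given count vector. Let $r=2$ and let $\cG$ be the class of all graphs. By~\cite{LS}, $\cT$ consists of the vectors $t(W)=(t(F,W)/|\Aut(F)|)_{F\in\cF}$, where $W$ is a graphon and $t(F,W)$ is the homomorphism density. With $h$ the binary entropy function, define
\[
s(y)=\max\Bigl\{\int_{[0,1]^2}h(W):t(W)=y\Bigr\}\qquad(y\in\cT).
\]
This function governs the number of graphs whose densities are close to $y$~\cite{CV,RS}. We show that it also governs exact counts.

\begin{theorem}\label{thm:entropy}
Let $y$ be an interior point of $\cT$ at which $s$ is continuous. Almost every point of $\cT$ is of this kind. If $x=x(n)\in\Z^{\cF}$ and $x_F/n^{v(F)}\to y_F$ for all $F\in\cF$, then the number of labeled $n$-vertex graphs with count vector exactly $x$ is $2^{(s(y)+o(1))\binom n2}$.
\end{theorem}

Some condition excluding the boundary is unavoidable in a theorem of this generality. Prescribing the numbers of edges, two-edge paths and cycles of length at most five already expresses the existence of a projective plane of a given order. Proposition~\ref{prop:boundary} shows that the upper bound in Theorem~\ref{thm:discrepancy} can fail at the boundary. For $k>r$ the binomial model is itself a boundary point, so our results do not contain those of~\cite{SSZ,NPS,Yu}. We do not know whether the factor $\log n$ in Theorem~\ref{thm:main} can be removed, or whether the layer in Theorem~\ref{thm:dense} can be narrowed to $O(1/n)$.

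The proof follows the absorbing strategy of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Additivity under disjoint unions was already the basis of~\cite{ELS}, and our lower bound extends the argument of~\cite{NPS,Yu}. Our switches use inclusion--exclusion over edge colors, which is familiar from counting complexity~\cite{CM} and resembles Prouhet's solution of the Tarry--Escott problem~\cite{Wright}. The new step is to extract such switches at every scale from an arbitrary hypergraph, while controlling each count relative to its own size. This is what makes the argument independent of the density and of the class.

Section~\ref{sec:lower} treats the obstructions. Section~\ref{sec:exact} builds the absorber and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:sparse}. Section~\ref{sec:upper} derives the remaining results.

\section{Lower bounds}\label{sec:lower}

We first separate the discrepancy into two terms. One depends only on the random model. The other is a weighted distance between a count vector and the expected count vector.

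\begin{lemma}\label{lem:comparison}
Let $n\ge k\ge r$. For every $n$-vertex $r$-graph $H$ and every random $r$-graph $\HH$ on $n$ vertices,
\[
n^{-k}u_k(H,\HH)=\Theta_{r,k}\Bigl(\max_{F\in\cC_k}\bigl|t_F(H)-\E t_F(\HH)\bigr|+V_k(\HH)\Bigr).
\]
In particular, two $n$-vertex $r$-graphs have the same $k$-deck if and only if they have the same number of copies of every $F\in\cC_k$.
\end{lemma}

\begin{proof}
Put $\mu_F=\E t_F(\HH)\in[0,1]$. Consider four families of functions on $n$-vertex $r$-graphs:
\begin{enumerate}
\item[(a)] the functions $n^{-k}N(F,\cdot)$ with $v(F)=k$;
\item[(b)] the constant $1$ and the functions $t_J$, where $J$ has no isolated vertex and $v(J)\le k$;
\item[(c)] the products $\prod_it_{F_i}$ with $F_i\in\cC_k$ and $\sum_iv(F_i)\le k$, including the empty product;
\item[(d)] the corresponding products $\prod_i(t_{F_i}-\mu_{F_i})$.
\end{enumerate}
We claim that each member of one family is a linear combination of the members of any other, with coefficients $O_{r,k}(1)$.

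Counting pairs formed by a copy of $J$ and a $k$-set containing it gives
\[
\binom{n-v(J)}{k-v(J)}c_J=\sum_{v(F)=k}c_J(F)N(F,\cdot).
\]
The binomial coefficient is $\Theta_k(n^{k-v(J)})$, so (b) is expressed through (a). Conversely, inclusion--exclusion over nonedges writes $N(F,\cdot)$ as a fixed combination of the functions $c_{F'}$ with $v(F')=k$. Each such $c_{F'}$ equals $\binom{n-v(J)}{k-v(J)}c_J$, where $J$ is obtained from $F'$ by deleting its isolated vertices.

Grouping tuples of copies by their union gives $\prod_ic_{F_i}=\sum_J\kappa_Jc_J$, with integers $\kappa_J\ge0$ independent of $n$. The disjoint union of the $F_i$ has a positive coefficient, and every other $J$ that occurs has fewer vertices. This expresses (c) through (b), and induction on the number of vertices inverts the relation. Expanding products relates (c) and (d). The claim follows.

Thus the maximum of $|f(H)-\E f(\HH)|$ over (a) is within a constant factor of its maximum over (d). The products with one factor contribute $\rho=\max_F|t_F(H)-\mu_F|\le1$. A longer product has absolute value at most $\rho$ at $H$, and the largest absolute expectation of such a product is $V_k(\HH)$. The maximum over (d) is therefore at least $\max\{\rho,V_k(\HH)-\rho\}$ and at most $\rho+V_k(\HH)$. This proves the estimate. The last assertion is the case of a deterministic $\HH$.
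\end{proof}

Since every $c_F(H)$ is an integer, Lemma~\ref{lem:comparison} gives the lower bound in Theorem~\ref{thm:discrepancy}. A matching upper bound follows whenever the vector of nearest integers to the expected counts lies in $\cP_n$. The next example shows that further obstructions can occur at the boundary.

\begin{proposition}\label{prop:boundary}
Let $r=2$ and $k\ge3$. Let $\BB$ be the complete bipartite graph determined by a uniformly random two-coloring of $n\ge k$ vertices. Then
\[
I_k(\BB)+V_k(\BB)=O_k(n^{-2}),\qquad
u_k(\BB)=\Omega_k\Bigl(n^{k-2}\min_{j\in\Z}|n-j^2|\Bigr).
\]
\end{proposition}

\begin{proof}
Clearly $I_k(\BB)\le n^{-2}$. Let $\Delta$ be the difference between the sizes of the color classes. Each $t_F(\BB)$ is an even polynomial in $\Delta/n$ of bounded degree with bounded coefficients. Since $\E\Delta^4\le3n^2$, its variance is $O_k(n^{-2})$. Cauchy--Schwarz now gives $V_k(\BB)=O_k(n^{-2})$.

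Suppose that $u_k(H,\BB)=\rho n^{k-2}$. Lemma~\ref{lem:comparison} gives $e(H)=(n^2-n)/4+O_k(\rho)$. The number of triples spanning an odd number of edges is $(n-2)e(H)-2c_{K_{1,2}}(H)+4c_{K_3}(H)$. This statistic vanishes on $\BB$, so the lemma bounds its value on $H$ by $O_k(\rho n)$. Some vertex $z$ therefore lies in $O_k(\rho)$ odd triples. The pairs completing these triples are exactly the pairs on which $H$ differs from the complete bipartite graph between the neighborhood of $z$ and its complement. Hence $e(H)=(n^2-j^2)/4+O_k(\rho)$ for some integer $j$, and $|n-j^2|=O_k(\rho)$.
\end{proof}

\section{Exact realization in uniform hypergraphs}\label{sec:exact}

We prove Theorem~\ref{thm:main} by building an absorber out of subgraphs of an approximate solution. Thinning supplies subgraphs at every scale. Each of them yields a switch that changes one count and preserves all earlier counts. Using the switches as digits, we then set the counts one after another.

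Order $\cF=\{F_1,\ldots,F_d\}$ by the number of edges, breaking ties by the number of vertices and then arbitrarily. Let $\cF^*$ consist of $\cF$ and the one-vertex $r$-graph, whose count in $G$ is $v(G)$. For every $J\in\cF^*$, the function $c_J$ is monotone under taking subgraphs. Since $J$ is connected, $c_J$ is also additive under disjoint unions. All constants in this section depend only on $\cF$.

\subsection{Thinning}

A random vertex subset need not have concentrated counts, because a few vertices may meet most copies. We retain those vertices and sample the others.

\begin{lemma}\label{lem:thinning}
There is an integer $K\ge2$ such that every $r$-graph $G$ has a subgraph $G'$ with
\[
\frac{c_J(G)}K\le c_J(G')\le\frac{c_J(G)}2+K\qquad(J\in\cF^*).
\]
\end{lemma}

\begin{proof}
Put $\tau=(8(d+1)k\,16^k)^{-1}$. Call a vertex \emph{heavy} if it lies in more than $\tau c_J(G)$ copies of $J$ for some $J\in\cF^*$, and \emph{light} otherwise. There are at most $Z=(d+1)k/\tau$ heavy vertices. Keep all of them, keep each light vertex independently with probability $1/4$, and let $G'$ be the induced subgraph on the kept vertices.

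Every copy of $J$ survives with probability at least $4^{-k}$. All but at most $Z^k$ copies contain a light vertex, and these survive with probability at most $1/4$. Therefore
\[
4^{-k}c_J(G)\le\E c_J(G')\le\tfrac14c_J(G)+Z^k.
\]
The survival events of two copies are independent unless the copies share a light vertex. There are at most $k\tau c_J(G)^2$ ordered pairs of copies sharing a light vertex, so $\Var c_J(G')\le k\tau c_J(G)^2$. By Chebyshev's inequality, the probability that
\[
|c_J(G')-\E c_J(G')|>\tfrac12\,4^{-k}c_J(G)
\]
is at most $4k\,16^k\tau=1/(2(d+1))$. Some outcome avoids this event for all $J\in\cF^*$. It satisfies the lemma for any integer $K\ge\max\{2\cdot4^k,Z^k\}$.
\end{proof}

Iteration gives a chain $G=G_0\supseteq G_1\supseteq\cdots$ such that, for all $s\ge0$ and $J\in\cF^*$,
\begin{equation}\label{eq:chain}
c_J(G_{s+1})\ge\frac{c_J(G_s)}K,\qquad c_J(G_s)\le2^{-s}c_J(G)+2K.
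\end{equation}

\subsection{Signed switches}

A switch replaces one disjoint union of subgraphs by another. The following lemma captures a constant fraction of the copies of $F_i$ in a single switch.

\begin{lemma}\label{lem:switch}
Let $F=F_i$ and let $G$ be an $r$-graph. There are $r$-graphs $B^+$ and $B^-$, each a disjoint union of $2^{e(F)-1}$ subgraphs of $G$, such that\[
k^{-k}c_F(G)\le c_F(B^+)-c_F(B^-)\le c_F(G),\qquad
c_{F_l}(B^+)=c_{F_l}(B^-)\quad(l<i).
\]
\end{lemma}

\begin{proof}
Given a map $\pi:V(G)\to V(F)$, call a copy of $F$ in $G$ \emph{faithful} if $\pi$ maps it isomorphically onto $F$. For a uniformly random $\pi$, each copy is faithful with probability at least $k^{-k}$. Fix a map with at least $k^{-k}c_F(G)$ faithful copies.

Let $B$ be the spanning subgraph of $G$ formed by the edges $e$ with $\pi(e)\in E(F)$, and regard $\pi(e)$ as the color of $e$. For $S\subseteq E(F)$, let $B_S$ be the spanning subgraph of $B$ formed by the edges with colors in $S$. Let $B^+$ be the disjoint union of the $B_S$ with $|E(F)\setminus S|$ even, and let $B^-$ be the disjoint union of the others.

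A copy of $J\in\cF$ in $B$ whose set of colors is $R$ contributes
\[
\sum_{R\subseteq S\subseteq E(F)}(-1)^{|E(F)\setminus S|}
\]
to $c_J(B^+)-c_J(B^-)$. This is one if $R=E(F)$ and zero otherwise. The difference thus counts the copies of $J$ that use every color.

If such a copy exists, then $\pi$ maps its edges onto $E(F)$. Since $F$ has no isolated vertex, $\pi$ also maps its vertices onto $V(F)$. Thus $e(J)\ge e(F)$ and $v(J)\ge v(F)$, and if both are equalities then $\pi$ is an isomorphism from the copy onto $F$. By the choice of the order, no $F_l$ with $l<i$ has such a copy. For $J=F$, these copies are exactly the faithful ones.
\end{proof}

We now combine switches from successive members of the chain. The resulting family realizes a whole interval in one coordinate.

\begin{lemma}\label{lem:interval}
There is an integer $L\ge2$ with the following property. Let $G$ be an $n$-vertex $r$-graph with $c_{F_i}(G)\ge1$, and let $q\ge1$ be an integer. There are an integer $w\ge L^{-q}c_{F_i}(G)$ and $r$-graphs $A_0,\ldots,A_w$, each a disjoint union of subgraphs of $G$, such that for $0\le j\le w$,
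\begin{gather}
c_{F_i}(A_j)=c_{F_i}(A_0)+j,\qquad c_{F_l}(A_j)=c_{F_l}(A_0)\quad(l<i),\label{eq:triangular}\\
c_J(A_j)\le L\bigl(2^{-q}c_J(G)+\log n\bigr)\qquad(J\in\cF^*).\label{eq:size}
\end{gather}
\end{lemma}

\begin{proof}
Write $F=F_i$ and $Q=q+\lceil k\log n\rceil$. By~\eqref{eq:chain}, every $c_F(G_s)$ is a positive integer. Since $c_F(G)\le n^k$, we also have $c_F(G_Q)\le2K+1$. Redefine $G_{Q+1}$ to be a single copy of $F$ in $G_Q$.

For $q\le s\le Q+1$, apply Lemma~\ref{lem:switch} to $G_s$. Let $B_s^+,B_s^-$ be the resulting $r$-graphs, and put $w_s=c_F(B_s^+)-c_F(B_s^-)\ge1$. Then $w_{Q+1}=1$ and $w_Q\le2K+1$. For $q\le s<Q$,
\[
w_s\le c_F(G_s)\le Kc_F(G_{s+1})\le k^kKw_{s+1}.
\]
With $M=3k^kK$, we therefore have $w_s\le Mw_{s+1}$ for all $q\le s\le Q$.

Put $w=w_q$, so that $w\ge k^{-k}K^{-q}c_F(G)\ge M^{-q}c_F(G)$. Successive division with remainder writes each integer $0\le j\le w$ as
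\[
j=\sum_{s=q+1}^{Q+1}j_sw_s,\qquad j_s\in\{0,\ldots,M\}.
\]
Let $A_j$ be the disjoint union, over $q<s\le Q+1$, of $j_s$ copies of $B_s^+$ and $M-j_s$ copies of $B_s^-$. Additivity gives~\eqref{eq:triangular}. For $J\in\cF^*$, monotonicity and~\eqref{eq:chain} give
\[
c_J(A_j)\le M2^{e(F)-1}\sum_{s=q+1}^{Q+1}c_J(G_s)
\le M2^{e(F)}\bigl(2^{-q}c_J(G)+2K\lceil k\log n\rceil\bigr).
\]
As $n\ge2$, this implies~\eqref{eq:size} for a suitable $L\ge M$.
\end{proof}

\subsection{The absorbing construction}

Adjusting the count of $F_l$ disturbs the later counts. We make the earlier adjustments so small that each later one has room to cancel the disturbance.

\begin{lemma}\label{lem:absorber}
There is $C_0\ge1$ with the following property. Let $0<\delta\le1/2$, and let $G$ be an $r$-graph on $n\ge2$ vertices with $c_F(G)\ge\delta^{-C_0}\log n$ for all $F\in\cF$. There is $a\in\Z^{\cF}$, with $0\le a_F\le\delta c_F(G)$ for all $F$, such that every $z\in\Z^{\cF}$ satisfying
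\[
|z_F-a_F|\le\delta^{C_0}c_F(G)\qquad(F\in\cF)
\]
is the count vector of a disjoint union of subgraphs of $G$ with at most $\delta n$ vertices in total.
\end{lemma}

\begin{proof}
Fix an integer $\Lambda$ with $2^\Lambda\ge16dL^2$, and put
\[
q_d=\lceil\log(4dL/\delta)\rceil,\qquad q_i=\Lambda^{d-i}q_d,\qquad \varepsilon=L^{-q_1}/16.
\]
For $l<i$ we have $2^{q_l}\ge(16dL^2)^{q_i}\ge16dL^{q_i+1}$, and hence
\begin{equation}\label{eq:hierarchy}
dL2^{-q_l}\le L^{-q_i}/16.
\end{equation}
Also $\varepsilon\le\delta/2$. Since $q_1=O(\log(1/\delta))$, the number $\varepsilon$ is at least a fixed power of $\delta$. We may therefore choose $C_0$, independently of $\delta$, so large that
\begin{equation}\label{eq:log-small}
\delta^{C_0}\le\varepsilon,\qquad dL\log n\le\varepsilon c_J(G)\quad(J\in\cF^*).
\end{equation}
For $J\in\cF$, the second inequality follows from the hypothesis. For the one-vertex $r$-graph, note that $n^k\ge c_{F_1}(G)\ge\delta^{-C_0}$, so that $(\log n)/n\le2n^{-1/2}\le2\delta^{C_0/(2k)}$.

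For each $i$, apply Lemma~\ref{lem:interval} to $F_i$ with $q=q_i$. This gives $r$-graphs $A^{(i)}_0,\ldots,A^{(i)}_{w_i}$ with $w_i\ge L^{-q_i}c_{F_i}(G)$. For indices $0\le j_i\le w_i$, let $A$ be the disjoint union of $A^{(1)}_{j_1},\ldots,A^{(d)}_{j_d}$. Whatever the indices,~\eqref{eq:size} and~\eqref{eq:log-small} give
\[
c_J(A)\le dL2^{-q_d}c_J(G)+dL\log n\le\delta c_J(G)\qquad(J\in\cF^*).
\]
In particular, $v(A)\le\delta n$. Start with $j_i=\lfloor w_i/2\rfloor$ for all $i$, and let $a$ be the corresponding count vector.

Given $z$, we reset $j_1,\ldots,j_d$ in this order. Resetting $j_l$ changes the count of $F_i$ by at most $\max_jc_{F_i}(A^{(l)}_j)$. Just before $j_i$ is reset,~\eqref{eq:size}, \eqref{eq:hierarchy} and~\eqref{eq:log-small} therefore give
\[
\begin{aligned}
|z_{F_i}-c_{F_i}(A)|
&\le\delta^{C_0}c_{F_i}(G)+\sum_{l<i}L\bigl(2^{-q_l}c_{F_i}(G)+\log n\bigr)\\
&\le\bigl(2\varepsilon+L^{-q_i}/16\bigr)c_{F_i}(G)\le\tfrac3{16}w_i.
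\end{aligned}
\]
The left side is an integer, so it is at most $\lfloor w_i/2\rfloor$. By~\eqref{eq:triangular}, some $j_i\in\{0,\ldots,w_i\}$ makes $c_{F_i}(A)=z_{F_i}$ without changing the counts of $F_1,\ldots,F_{i-1}$. After $d$ steps we have $c(A)=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=2C_0+1$. The hypothesis with $y=x$ gives $G\in\cG$ with $v(G)\le n$ and $x_F/2\le c_F(G)\le2x_F$ for all $F$. Since $\delta\le1/2$, we have $\delta^C\le\frac12(\delta/2)^{C_0}$. Thus Lemma~\ref{lem:absorber} applies to $G$ with $\delta/2$ in place of $\delta$, and gives a vector $a$ with $0\le a_F\le\delta x_F$.

Now use the hypothesis with $y=x-a$, and let $G'$ be the resulting member of $\cG$. The integer vector $z=x-c(G')$ satisfies
\[
|z_F-a_F|\le\delta^Cx_F\le(\delta/2)^{C_0}c_F(G)\qquad(F\in\cF).
\]
Hence $z=c(A)$, where $A$ is a disjoint union of subgraphs of $G$ and $v(A)\le\delta n$. The disjoint union of $G'$ and $A$ has count vector $x$ and at most $n$ vertices. Adding isolated vertices gives an $n$-vertex member of $\cG$.
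\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
We verify the hypotheses of Theorem~\ref{thm:main} with $\delta=1/2$. Points of $\cE$ have nonnegative coordinates, so every $\alpha_F$ is positive and $x_F/\log n\to\infty$.

For each $F\in\cF$, choose $\beta\in\cE$ with $\beta_F>\alpha_F$ and $\beta_J<\alpha_J$ for all $J\ne F$. For large $n$, this gives $G_F\in\cG$ with at most $n/(2d)$ vertices such that $c_F(G_F)\ge2x_F$ and $c_J(G_F)=o(x_J)$ for $J\ne F$.

Let $x_F/2\le y_F\le3x_F/2$ for all $F$. Repeatedly delete from $G_F$ a vertex lying in the fewest copies of $F$, until at most $y_F$ copies remain. Before the last deletion there are more than $y_F$ copies, and hence more than $y_F^{1/k}$ vertices. That deletion destroys at most a $ky_F^{-1/k}$ fraction of the copies, so $(1-o(1))y_F$ copies remain. The disjoint union of the $d$ resulting $r$-graphs has at most $n/2$ vertices, and it has $y_F+o(x_F)$ copies of each $F$, uniformly in $y$.
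\end{proof}

\section{Upper bounds and enumeration}\label{sec:upper}

For $\lambda>0$ and $y\in\R^{\cF}$, write $\lambda\circ y=(\lambda^{v(F)}y_F)_{F\in\cF}$. This dilation multiplies volumes by $\lambda^D$, and $c(H)=v(H)\circ t(H)$. Implicit constants again depend only on $\cF$.

\subsection{Dense hypergraphs}

Throughout this subsection, $\cG$ is a closed class that is also closed under blow-ups. Random sampling approximates a point of $\cT$ with error $O(n^{-1/2})$. We need error $O(1/n)$, which we obtain by the floating-variable method of Beck and Fiala~\cite{BF}. An error of the same order is obtained for $U$-statistics and permutation patterns by Schein~\cite{Schein}.

\begin{lemma}\label{lem:compression}
Every $r$-graph $H$ with at least $n$ vertices has an $n$-vertex induced subgraph $G$ with $\|t(G)-t(H)\|=O(1/n)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $w\in[0,1]^{V(H)}$ with $\sum_iw_i=n$. For $F\in\cF$, put
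\[
P_F(w)=\sum_{F'}\prod_{i\in V(F')}w_i,
\]
where $F'$ ranges over the copies of $F$ in $H$. A vertex set carries at most $k!$ copies. On $X$, the first and second partial derivatives of $P_F$ are therefore $O(n^{v(F)-1})$ and $O(n^{v(F)-2})$, respectively. Start at the constant vector in $X$, where $P_F(w)=n^{v(F)}t_F(H)$.

Suppose that at least $d+2$ coordinates of $w$ lie in $(0,1)$. Choose a nonzero vector $\xi$, supported on $d+2$ of them, that is orthogonal to the all-ones vector and to each gradient $\nabla P_F(w)$. Choose its sign so that $\langle w,\xi\rangle\ge0$. Scale it by a positive factor so that $w+\xi$ lies in $X$ and has more integer coordinates than $w$. Then replace $w$ by $w+\xi$.

By Taylor's formula, this step changes $P_F$ by $O(n^{v(F)-2}\|\xi\|_2^2)$. It also increases $\|w\|_2^2$ by at least $\|\xi\|_2^2$. Since $\|w\|_2^2\le n$ on $X$, all the steps together change $P_F$ by $O(n^{v(F)-1})$.

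At the end, at most $d+1$ coordinates are fractional, and their sum is an integer. Rounding them while preserving the sum changes $P_F$ by a further $O(n^{v(F)-1})$. The result is the indicator of an $n$-set $U$, at which $P_F$ equals $c_F(H[U])$.
\end{proof}

It follows that there is a constant $C_1$ such that, for all $n\ge1$,
\begin{equation}\label{eq:hausdorff}
\text{each point of $\cT$ is within $C_1/n$ of $n^{-1}\circ\cP_n$, and conversely.}
\end{equation}
The first assertion comes from Lemma~\ref{lem:compression}. For the converse, take larger and larger balanced blow-ups of an $n$-vertex $G\in\cG$. Their $F$-densities tend to the number of homomorphisms from $F$ to $G$ divided by $|\Aut(F)|n^{v(F)}$. Only $O(n^{v(F)-1})$ of these homomorphisms are not injective.

By~\eqref{eq:hausdorff}, each point of $\cT$ can be approximated at every large order. Taking disjoint unions gives
\begin{equation}\label{eq:superadditive}
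\lambda\circ\cT+\mu\circ\cT\subseteq(\lambda+\mu)\circ\cT\qquad(\lambda,\mu>0).
\end{equation}

\begin{lemma}\label{lem:box}
There is $\gamma=\gamma(\cF)>0$ such that, for every large $m$, some $a^{(m)}\in\cP_m$ satisfies
\[
\bigl\{z\in\Z^{\cF}:|z_F-a^{(m)}_F|\le\gamma m^{v(F)}\text{ for all }F\in\cF\bigr\}\subseteq\cP_m.
\]
Moreover, $\cT$ contains the closed ball of radius $\gamma$ about some point $b$.
\end{lemma}

\begin{proof}
Let $G\in\cG$ be a balanced blow-up of the disjoint union of the members of $\cF$, with between $m/2$ and $m$ vertices. Then $c_F(G)=\Omega(m^{v(F)})$ for all $F$. Apply Lemma~\ref{lem:absorber} with $\delta=1/2$ and add isolated vertices. For the second assertion, let $b$ be a limit point of $m^{-1}\circ a^{(m)}$ and use the fact that $\cT$ is closed.
\end{proof}

For the rest of this subsection and the next proof of Theorem~\ref{thm:decks}, put $m=\lceil C_2n^{1-1/k}\rceil$, where $C_2=\max\{1,(C_1+1)/\gamma\}$. Since $v(F)\le k$,
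\begin{equation}\label{eq:capacity}
\gamma m^{v(F)}\ge(C_1+1)n^{v(F)-1}\qquad(F\in\cF).
\end{equation}
We claim that, for large $n$,
\begin{equation}\label{eq:covering}
\text{every $x\in\Z^{\cF}$ within distance $1$ of $a^{(m)}+(n-m)\circ\cT$ lies in $\cP_n$.}
\end{equation}
Indeed,~\eqref{eq:hausdorff} gives $G\in\cG$ on $n-m$ vertices with $|x_F-c_F(G)-a^{(m)}_F|\le C_1n^{v(F)-1}+1$ for all $F$. By~\eqref{eq:capacity} and Lemma~\ref{lem:box}, the vector $x-c(G)$ lies in $\cP_m$. A disjoint union proves the claim.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Part (ii) is contained in~\eqref{eq:hausdorff}. For (i), note that $\cT\subseteq[0,1]^{\cF}$. The hypothesis thus forces $n$ to be large when $C$ is large. Since $0\le y_F\le1$ and $0\le a^{(m)}_F\le m^{v(F)}$, the point
\[
y'=(n-m)^{-1}\circ\bigl(x-a^{(m)}\bigr)
\]
is within $O(m/n)=O(n^{-1/k})$ of $y$. For large $C$ it lies in $\cT$, and~\eqref{eq:covering} gives $x\in\cP_n$.

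For $0<\eta<1$, Lemma~\ref{lem:box} and~\eqref{eq:superadditive} show that $(1-\eta)\circ\cT+\eta\circ b$ lies in the interior of $\cT$. Let $\eta\to0$. Every point of $\cT$ is then a limit of interior points, and the interior has volume at least $\lim_{\eta\to0}(1-\eta)^D\vol(\cT)=\vol(\cT)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrepancy}]
The lower bound was obtained in Section~\ref{sec:lower}. For the upper bound, let $x_F$ be an integer nearest to $\E c_F(\HH)$. Then $n^{-1}\circ x$ is within $n^{-r}$ of $\E t(\HH)$. If $C$ is large enough, Theorem~\ref{thm:dense} gives an $n$-vertex $r$-graph $H$ with $c(H)=x$. For this $H$ we have $\max_F|t_F(H)-\E t_F(\HH)|=I_k(\HH)$, and Lemma~\ref{lem:comparison} completes the proof.
\end{proof}

\subsection{Counting decks and graphs}

\begin{proof}[Proof of Theorem~\ref{thm:decks}]
Let $\cG$ be any closed class. Disjoint copies of $F$ show that $\ex(n,F)\ge\lfloor n/k\rfloor$. The upper bound is trivial, since $|\cP_n|\le\prod_F(\ex(n,F)+1)$.

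For the lower bound, choose for each $F$ an $n$-vertex member of $\cG$ with $\ex(n,F)$ copies of $F$, and let $G$ be the disjoint union of these $d$ hypergraphs. For large $n$, Lemma~\ref{lem:absorber} applies to $G$ with $\delta=1/(2d)$. It gives at least $\prod_F\bigl(\delta^{C_0}\ex(n,F)\bigr)$ distinct count vectors, each attained in $\cG$ on at most $n$ vertices. All of them lie in $\cP_n$.

Now suppose that $\cG$ is closed under blow-ups. Let $Y$ be the union of the closed unit cubes centered at the points of $\cP_n$, so that $\vol(Y)=|\cP_n|$. By~\eqref{eq:covering}, $Y$ contains a translate of $(n-m)\circ\cT$. By~\eqref{eq:hausdorff} and~\eqref{eq:capacity}, every point of $Y$ differs from a point of $n\circ\cT$ by at most $\gamma m^{v(F)}$ in coordinate $F$. Lemma~\ref{lem:box} and~\eqref{eq:superadditive} then give
\[
Y+m\circ b\subseteq n\circ\cT+m\circ\cT\subseteq(n+m)\circ\cT.
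\]
Hence $(n-m)^D\vol(\cT)\le|\cP_n|\le(n+m)^D\vol(\cT)$, and $m=O(n^{1-1/k})$.
\end{proof}

For the last theorem we need the known enumeration for approximate counts. Let $Z_n(y,\varepsilon)$ be the number of labeled $n$-vertex graphs $G$ with $\|t(G)-y\|<\varepsilon$. The large deviation principle of Chatterjee and Varadhan~\cite{CV} implies, as in Radin and Sadun~\cite{RS}, that $s$ is upper semicontinuous on $\cT$ and that, for $y\in\cT$,
\begin{equation}\label{eq:ldp}
\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac{\log Z_n(y,\varepsilon)}{\binom n2}
=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac{\log Z_n(y,\varepsilon)}{\binom n2}=s(y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The upper bound follows from~\eqref{eq:ldp}. For the lower bound, fix $\eta>0$ so small that
\[
y_\eta=(1-\eta)^{-1}\circ(y-\eta\circ b)
\]
lies in $\cT$. Put $\ell=\lfloor\eta n\rfloor$ and $\varepsilon=\gamma\eta^k/4$. Let $G$ be a graph on the first $n-\ell$ vertices with $\|t(G)-y_\eta\|<\varepsilon$. Then $\ell^{-1}\circ(x-c(G))$ is within $\gamma/4+o(1)$ of $b$, uniformly in $G$, so its depth is at least $\gamma/2$ for large $n$. By Theorem~\ref{thm:dense}, $x-c(G)\in\cP_\ell$.

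Each such $G$ therefore extends, by a disjoint graph on the last $\ell$ vertices, to a graph with count vector $x$. Distinct graphs $G$ have distinct extensions. By~\eqref{eq:ldp}, the number of graphs with count vector $x$ is at least
\[
Z_{n-\ell}(y_\eta,\varepsilon)\ge2^{((1-\eta)^2s(y_\eta)-o(1))\binom n2}.
\]
As $\eta\to0$ we have $y_\eta\to y$, and continuity of $s$ at $y$ gives the lower bound.

It remains to show that $s$ is continuous almost everywhere. Extend $s$ by zero outside $\cT$, and let $s_*\le s$ be its lower semicontinuous envelope. Disjoint unions of graphons give
\[
s\bigl((1-\eta)\circ y+\eta\circ z\bigr)\ge(1-\eta)^2s(y)\qquad(y,z\in\cT,\ 0<\eta<1).
\]
Letting $z$ range over the ball about $b$, we obtain $s_*((1-\eta)\circ y+\eta\circ b)\ge(1-\eta)^2s(y)$. Integration over $y\in\cT$ yields $\int s_*\ge(1-\eta)^{D+2}\int s$. Since $\eta$ is arbitrary, $s_*=s$ almost everywhere. The upper semicontinuous function $s$ is continuous wherever this equality holds, and the boundary of $\cT$ has measure zero by Theorem~\ref{thm:dense}.
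\end{proof}

\end{document}
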